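\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\boldsymbol\Gamma}
\newcommand{\RR}{\mathsf R}
\newcommand{\ee}{\mathbf e}
\newcommand{\yy}{\mathbf y}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\hg}{ht}

\title{Stone's Formula and Unitarity of the SoV Transform\\
for $\mathrm{SL}(2,\CC)$ Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the separation of variables transform of a generic
$\mathrm{SL}(2,\CC)$ spin chain is unitary. It rests on the spectral theorem and needs no
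Gustafson integrals.

\medskip\noindent
\emph{Key words:} spin chains; separation of variables; $Q$-operator; Stone's formula

\noindent
\emph{2020 Mathematics Subject Classification:} 81R12; 47B15; 33C70
\end{abstract}

\section{Introduction}

Many quantum integrable models have no pseudo-vacuum, so the algebraic Bethe ansatz does not apply
to them. They are solved by Sklyanin's separation of variables (SoV)~\cite{Sk1,Sk2}: one passes to
the representation in which an entry of the monodromy matrix is diagonal, and the spectral problem
splits into one-dimensional Baxter equations. Well-known examples are the Toda chain and the
$\mathrm{SL}(2,\CC)$ spin chain, which arises in high-energy QCD~\cite{FK,Li} and in
two-dimensional fishnet theories~\cite{DKO}. For the latter model the eigenfunctions of the entries
$B$ and $A$, together with their orthogonality relations, were found in~\cite{DKM,DM14}.

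Nothing is lost in this change of representation provided that it is unitary. For the Toda chain
unitarity follows from harmonic analysis on Lie groups~\cite{STS,Wa}, and Kozlowski~\cite{Ko} proved
it within the inverse scattering method. The $\mathrm{SL}(2,\mathbb R)$ chains were treated
in~\cite{DKoM} by means of Gustafson's integrals~\cite{Gu}. For $\mathrm{SL}(2,\CC)$ the theorem is
due to Manashov~\cite{Ma}. His proof evaluates three families of scalar products of eigenfunctions,
inserts them into two complex Gustafson integrals~\cite{DM20}, and removes the regulators by
multidimensional residue calculus and stationary phase. The later papers~\cite{ADV1,ADV2} derive
orthogonality algebraically and rely on~\cite{Ma} for completeness.

Here we prove Manashov's theorem, for arbitrary spins and impurities, without computing any scalar
product of eigenfunctions or any Mellin--Barnes integral. We follow the method of Weyl and
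Titchmarsh~\cite{Ti}, which reads the spectral measure off the resolvent. The inverse of $A_N(u)$ is
a product of two bounded $Q$-operators, so the spectral theorem applies to it. When $u$ approaches
the spectrum, one factor becomes unitary. The other blows up because of a single power function in
its kernel, and the coefficient of this power is the layer operator from which the eigenfunctions
are built. Stone's formula thus expresses the spectral measure of a chain with $N$ sites through
that of a chain with $N-1$ sites. Orthogonality, completeness and Sklyanin's measure all come out of
this one recursion. The $B$ system then reduces to the $A$ system by a Fourier transform and a
change of variables.

The algebra that we need is known, and we reprove it in the form required here. For the homogeneous
chain, the factorized $Q$-operator, its commutativity, its first order Baxter equation, and the
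derivation of the symmetry of eigenfunctions from commutativity can be found in~\cite{ADV1}, see
also~\cite{DKO,DKM}. The operator form of the star-triangle relation is due to Isaev~\cite{Is}, and
the way in which we move a factor along the chain goes back at least to~\cite{FoK}. The bound in
Lemma~\ref{onesite} is a Hardy type inequality, cf.~\cite{He}. The momentum representation of the
$B$ system is taken from~\cite{Ma}. A related spectral problem in one complex variable was solved
in~\cite{MN}. Apart from general Hilbert space theory, we quote only the two classical integrals
listed in Appendix~\ref{app:int}.

Section~\ref{sec:chain} fixes the model and the notation, and Section~\ref{sec:eigen} introduces
the eigenfunctions. The resolvent and its spectral measure are constructed in Section~\ref{sec:Q}.
The two unitarity theorems are proved in Section~\ref{sec:sov}, and Section~\ref{sec:sum} sums up.
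Appendix~\ref{app:mom} justifies the passage to momentum space.

\section{$\mathrm{SL}(2,\CC)$ spin chains}\label{sec:chain}

An \emph{index} is a pair $a=(a,\bar a)\in\CC^2$ with $a-\bar a\in\mathbb Z$. Complex conjugation is
denoted by a star, except that $\bar z=z^*$ for coordinates and momenta. We put
\[
[z]^a=z^a\bar z^{\bar a},\qquad \hg a=\operatorname{Re}(a+\bar a),\qquad
a^\dagger=(\bar a^*,a^*),\qquad \GG[a]=\frac{\Gamma(a)}{\Gamma(1-\bar a)},
\]
so that $|[z]^a|=|z|^{\hg a}$ and $([z]^a)^*=[z]^{a^\dagger}$. We call $\hg a$ the height of $a$.
A real constant $s$ used as an index means $(s,s)$, and $\ee=(1,0)$. An index used as a number means
its first component. In this way the indices of height zero are identified with the points of
\[
\DD=\{n/2+\ii\nu:\ n\in\mathbb Z,\ \nu\in\mathbb R\},\qquad
\int\mathcal Dy=\sum_{n\in\mathbb Z}\int_{\mathbb R}\dd\nu,
\]
and the indices with $0<\hg\lambda<1$ with the points of $\CC\setminus\DD$. The function $\GG[a]$ is
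regular and nonzero for $0<\hg a<2$, and has modulus one for $\hg a=1$.

The Hilbert space of the chain is $\HH_N=L^2(\CC^N)$, with $\HH_0=\CC$. Scalar products are
antilinear in the first argument. The monodromy matrix is
\[
\begin{pmatrix}A_N(u)&B_N(u)\\ C_N(u)&D_N(u)\end{pmatrix}=L_1(u+\xi_1)\cdots L_N(u+\xi_N),\qquad
L_k(u)=u+\ii\begin{pmatrix}z_k\partial_k+s_k&-\partial_k\\
z_k^2\partial_k+2s_kz_k&-z_k\partial_k-s_k\end{pmatrix},
\]
where $\partial_k=\partial/\partial z_k$, and it has an antiholomorphic twin. The spins and
impurities enter the eigenfunctions through $\gamma_{2k-1}=s_k-\ii\xi_k$ and
$\gamma_{2k-2}=s_k+\ii\xi_k$. As in~\cite{Ma}, we assume only that $\gamma_j+\bar\gamma_j^*=1$ and
$\gamma_j-\bar\gamma_j\in\mathbb Z+\sigma/2$, with a common $\sigma\in\{0,1\}$. The separated
variables of~\cite{Ma} are $x_k=\ii n_k/2+\nu_k$, $n_k\in\mathbb Z+\sigma/2$. We use instead
\[
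c_j=(-1)^j\big(\gamma_j-\tfrac12\big),\qquad y_k=-\ii x_k .
\]
The eigenfunctions and the measure depend only on the differences $y_k-c_j$ and $y_k-y_l$. If
$\sigma=1$ we may therefore subtract $(\frac14,-\frac14)$ from all $c_j$ and $y_k$. So from now on
$c_j,y_k\in\DD$. We continue the parameters arbitrarily to an infinite sequence $c=(c_1,c_2,\dots)$
in $\DD$, and write
\[
\rho c=(c_2,c_3,\dots),\qquad a_j=a_j(\lambda)=\lambda-\tfrac12-c_j .
\]
The argument $c$ is omitted when it is not shifted.

Consider the normal operators
\[
X_{2k-1}=\partial_k,\qquad X_{2k}=z_k-z_{k+1},\qquad k=1,\dots,N,\qquad z_{N+1}=0 .
\]
Neighbours satisfy $[X_j,X_{j+1}]=1$ and $[X_j,X_{j+1}^\dagger]=0$, and all other pairs commute.
Define differential operators $K_j(\lambda)$ by
\begin{equation}\label{K}
K_j=X_jK_{j+1}+a_jK_{j+2},\qquad K_{2N+1}=1,\quad K_{2N+2}=0 .
\end{equation}
Then $K_1(\lambda)$ is a monic polynomial of degree $N$ in $\lambda$, and
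$K_1(\lambda)=\ii^{-N}A_N(\ii\lambda)$. Indeed, let $(A^{(k)},C^{(k)})$ be the first column of the
product of the matrices $-\ii L_m(\ii\lambda+\xi_m)$, $m=k,\dots,N$. Multiplying by one matrix at a
time, one finds $K_{2k-1}=A^{(k)}$ and $K_{2k}=z_kA^{(k+1)}-C^{(k+1)}$.

\section{Eigenfunctions}\label{sec:eigen}

\subsection{$A_N$ and $B_N$ operators}

The layer operators map functions of $w_1,\dots,w_{n-1}$ to functions of $z_1,\dots,z_n$. Their
kernels are
\[
\Lambda_n(\lambda|c)=\prod_{k=1}^{n-1}[z_k-w_k]^{-1-a_{2k-1}}[z_{k+1}-w_k]^{a_{2k}},\qquad
\Lambda'_n(\lambda|c)=[z_n]^{-1-a_{2n-1}}\Lambda_n(\lambda|c).
\]
The eigenfunctions of $A_N$ and $B_N$ are~\cite{DKM,DM14,Ma}
\begin{align}
\Phi^{(N)}_y&=\pi^{-N^2/2}\,\varpi(y)\,\Lambda'_N(y_1|c)\Lambda'_{N-1}(y_2|\rho c)\cdots
\Lambda'_1(y_N|\rho^{N-1}c)\,1,\label{Phi}\\
\Psi^{(N)}_{p,y}&=\pi^{-N^2/2}|p|^{N-1}\varpi(y)\,\Lambda_N(y_1|c)\cdots
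\Lambda_2(y_{N-1}|\rho^{N-2}c)\,\mathrm e^{\ii(pw+\bar p\bar w)},\label{Psi}
\end{align}
where $y\in\DD^N$ in the first line, $y\in\DD^{N-1}$ and $p\in\CC$ in the second, and
\[
\varpi(y)=\prod_{m=1}^{N-1}\prod_{k=1}^m\varpi_{N-m}(y_k|\rho^{m-1}c),\qquad
\varpi_n(\lambda|c)=\prod_{k=1}^n\frac{\GG[1+a_{2k-1}]}{\GG[1+a_{2k}]} .
\]
The factor $\varpi(y)$ has modulus one. It makes both functions symmetric in $y$, see
Corollary~\ref{sym}.

\subsection{Convergence}

Convergence is best seen on the Riemann sphere. Let $\langle z\rangle=(1+|z|^2)^{1/2}$, and let
$d(z,w)=|z-w|/(\langle z\rangle\langle w\rangle)$, $d(z,\infty)=1/\langle z\rangle$, be the chordal
distance. In this subsection $L^r$ refers to the finite measure
$\prod_k\langle z_k\rangle^{-4}\dd^2z_k$. Put $F^\flat=F\prod_k\langle z_k\rangle^2$, so that
$\|F\|_{\HH_n}=\|F^\flat\|_{L^2}$, and
\[
\EE_n=\{F:\ F^\flat\in L^r\ \text{for all}\ r<\infty\},\qquad \EE_0=\CC .
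\]
This is a dense subspace of $\HH_n$ which contains the Schwartz functions.

\begin{Lemma}\label{conv}
For $|\hg\lambda|\le\frac12$ the kernel $\Lambda'_n(\lambda)$, and also $\Lambda_n(\lambda)$ if
$n\ge2$, is bounded in modulus by a kernel that does not depend on $\lambda$ and whose transpose
maps $\EE_n$ into $\EE_{n-1}$.
\end{Lemma}

\begin{proof}
Let $\kappa=\hg\lambda$. The modulus of either kernel is
$M_\kappa\prod_{k\le n}\langle z_k\rangle^{-2}\prod_{k<n}\langle w_k\rangle^{-2}$, where
\[
M_\kappa(z|w_0,\dots,w_n)=\prod_{k=1}^n d(z_k,w_{k-1})^{-1+\kappa}\,d(z_k,w_k)^{-1-\kappa}.
\]
Here $w_0=\infty$, while $w_n=0$ for $\Lambda'_n$ and $w_n=\infty$ for $\Lambda_n$. By convexity
$M_\kappa\le M:=M_{1/2}+M_{-1/2}$. If $\alpha,\beta<2<\alpha+\beta$, the integral of
$d(\cdot,w)^{-\alpha}d(\cdot,w')^{-\beta}$ over the sphere is at most $Cd(w,w')^{2-\alpha-\beta}$.
Hence, for $r>4$ and $1/r+1/r'=1$,
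\begin{equation}\label{est}
\|M(\cdot\,|w)\|_{L^{r'}}\le C\prod_{k=1}^n d(w_{k-1},w_k)^{-2/r}.
\end{equation}
For $n\ge2$ and $s<r/2$ the right-hand side, as a function of $w_1,\dots,w_{n-1}$, is bounded in
$L^s$ uniformly in $w_0,w_n$. To see this, split off the last factor by the Cauchy--Schwarz
inequality. For $n=1$ it is a finite constant. H\"older's inequality with large $r$ now proves the
lemma.
\end{proof}

So the integral~\eqref{Phi} converges absolutely for almost all $z$, and it has a locally integrable
majorant independent of $y$. For $F\in\EE_N$ the projection
\[
\widehat F(y)=\big(\Phi^{(N)}_y,F\big)
\]
is defined for every $y$. It is real analytic on each connected component of $\DD^N$, because the
majorant also covers small nonzero heights. By construction,
\begin{equation}\label{rec}
|\widehat F(y_1,y')|=\big|\big(\Phi^{(N-1)}_{y'}(\,\cdot\,|\rho c),F_{y_1}\big)\big|,\qquad
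F_{y_1}:=\pi^{1/2-N}\Lambda'_N(y_1)^\dagger F\in\EE_{N-1}.
\end{equation}
In~\eqref{Psi} the integral over $w$ is understood as a Fourier transform. That is,
$(\Psi^{(N)}_{p,y},F)$ is computed from the Fourier transform of the function
$\Lambda_2^\dagger\cdots\Lambda_N^\dagger F\in\EE_1\subset L^2(\CC)$.

\section{$Q$-operator, resolvent, spectral measure}\label{sec:Q}

\subsection{$Q$-operator}

Let $[\partial]^a$ be the Fourier multiplier that multiplies $\mathrm e^{\ii(pz+\bar p\bar z)}$ by
$[\ii p]^a$. By the Mellin transform we mean the unitary expansion of $L^2(\CC)$ over the functions
$[z]^{t-1/2}$, $t\in\DD$.

\begin{Lemma}\label{onesite}
Let $\hg a=\hg a'=\kappa-1$ with $0<\kappa\le1$. The operator $[\partial]^a[z]^{a'}$, defined on
$C_c^\infty(\CC\setminus\{0\})$, extends to a bounded operator $\RR$ on $L^2(\CC)$ with the
following properties.
\begin{enumerate}
\item[\rm(i)] $\|\RR\|\le\Gamma(\kappa/2)/\Gamma(1-\kappa/2)$, and $\RR$ is unitary for $\kappa=1$.
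Under a common shift of $a$ and $a'$, it is analytic for $\kappa<1$ and strongly continuous for
$\kappa\le1$.
\item[\rm(ii)] For $\kappa<1$ it has the kernel $\pi^{-1}\GG[1+a]\,[w-z]^{-1-a}[w]^{a'}$, and the
modulus of this kernel also defines a bounded operator.
\item[\rm(iii)] For $a=a'$ it is the Mellin multiplier $\GG[\frac12+t+a]/\GG[\frac12+t]$.
\item[\rm(iv)] $\RR$ acts as $[\partial]^a[z]^{a'}$, and $\RR^\dagger$ as
$[z]^{a'^\dagger}[\partial]^{a^\dagger}$, on every vector for which both steps stay in $L^2(\CC)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Unitarity for $\kappa=1$ is clear. Let $\kappa<1$. The kernel is given by~\eqref{fourier}. If
$a=a'$, then after conjugation by $|z|$ the operator is the convolution with an integrable function
on the group $\CC^\times$, and its multiplier is given by~\eqref{beta}. For $a=a'=(\kappa-1)/2$ the
kernel is positive, so the norm is the value of the multiplier at $t=0$, namely
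$\Gamma(\kappa/2)/\Gamma(1-\kappa/2)$. The general operator differs from this one by unitary factors
on the left and on the right, and the modulus of its kernel is a multiple of the positive kernel.
Analyticity and continuity are evident on test functions and extend by the norm bound. This also
gives (iii) for $\kappa=1$. Finally,
$(\chi,\RR\psi)=([\partial]^{a^\dagger}\chi,[z]^{a'}\psi)$ whenever the vectors on the right are in
$L^2$, because $C_c^\infty(\CC\setminus\{0\})$ is a core for $[z]^{a'}$. This implies (iv).
\end{proof}

Write $h_j(a)=[X_j]^a$. For $0<\hg\lambda\le1$ we define bounded operators on $\HH_N$ by
\[
\RR_k(\lambda)=h_{2k-1}(a_{2k-1})\,h_{2k}(a_{2k}),\qquad
Q_N(\lambda|c)=\RR_1(\lambda)\cdots\RR_N(\lambda).
\]
Here $\RR_k$ is the operator of Lemma~\ref{onesite} in the variable $z_k-z_{k+1}$, at fixed
$z_{k+1}$. The operator $Q_N(\lambda)$ is unitary for $\hg\lambda=1$. For $\hg\lambda<1$ it has the
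kernel
\begin{equation}\label{Qker}
Q_N(\lambda)(z|w)=\pm\pi^{-N}\prod_{k=1}^N\GG[1+a_{2k-1}]\cdot
\Lambda_{N+1}(\lambda)(z_1,\dots,z_N,0\,|\,w_1,\dots,w_N),
\end{equation}
with a sign that depends only on $c$.

\begin{Lemma}\label{comm}
For all $\lambda,\mu$ with heights in $(0,1]$,
\begin{align}
Q_N(\mu|c)^\dagger Q_N(\lambda|c)&=Q_N(\lambda|\rho c)\,Q_N(\mu|\rho c)^\dagger,\label{E1}\\
Q_N(\lambda|c)\,Q_N(\mu|\rho c)&=Q_N(\mu|c)\,Q_N(\lambda|\rho c).\label{E2}
\end{align}
\end{Lemma}

\begin{proof}
For $a,b$ of height zero, the unitary operators $[\partial]^a[z]^a$ and $[z]^b[\partial]^b$ are
Mellin multipliers, so they commute. This is the star-triangle relation
\[
h_j(a)h_{j+1}(a+b)h_j(b)=h_{j+1}(b)h_j(a+b)h_{j+1}(a).
\]
Let $\hg\lambda=\hg\mu=1$ and $b_j=a_j(\mu)$. The left-hand side of~\eqref{E1} is
\[
h_{2N}(-b_{2N})\cdots h_2(-b_2)\,h_1(\lambda-\mu)\,h_2(a_2)\cdots h_{2N}(a_{2N}).
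\]
Replace the three middle factors by $h_1(a_2)h_2(\lambda-\mu)h_1(-b_2)$, and move the two factors
$h_1$ to the ends of the product. Repeating this step with $h_2,h_3,\dots$, we arrive at the
right-hand side of~\eqref{E1}. For unitary operators \eqref{E2} is equivalent to~\eqref{E1}. A
function that is analytic (or antianalytic) in a strip, continuous up to one edge and zero on that
edge vanishes identically. Hence both relations extend to the stated range, first in $\lambda$ and
then in $\mu$.
\end{proof}

\begin{Corollary}\label{sym}
The functions $\Phi^{(N)}_y$ and $\Psi^{(N)}_{p,y}$ are symmetric in $y$.
\end{Corollary}

\begin{proof}
Write~\eqref{E2} for $n$ sites in terms of the kernels~\eqref{Qker}, and translate the point
$z_{n+1}=0$ to an arbitrary position. We find that
\[
\varpi_n(\lambda|c)\int\Lambda_{n+1}(\lambda|c)(z|t)\,
\Lambda_{n+1}(\mu|\rho c)(t,z_{n+1}|w)\prod_{k=1}^n\dd^2t_k
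\]
is symmetric in $\lambda,\mu$. This is a product of $n$ absolutely convergent integrals over $\CC$.
It is continuous as long as the points $z_k,w_k$ are distinct and the heights lie in $[0,\frac12]$,
so the symmetry holds for $\lambda,\mu\in\DD$. At $w_n=0$ the integral is the kernel of
$\Lambda'_{n+1}(\lambda|c)\Lambda'_n(\mu|\rho c)$ times the symmetric factor
$[z_{n+1}]^{\lambda+\mu-2c_{2n+1}}$. For $n\ge2$, after multiplication by
$[-w_n]^{1+c_{2n+1}-c_{2n}}$, it tends to the kernel of
$\Lambda_{n+1}(\lambda|c)\Lambda_n(\mu|\rho c)$ as $w_n\to\infty$. It remains to note that
$\varpi(y)/\varpi_{N-m}(y_m|\rho^{m-1}c)$ is symmetric in $y_m,y_{m+1}$.
\end{proof}

\subsection{Resolvent}

For $\lambda\in\CC\setminus\DD$, that is $0<\hg\lambda<1$, put
\[
G_N(\lambda|c)=Q_N(\lambda|c)\,Q_N(\lambda^\sharp|c)^\dagger,\qquad
\lambda^\sharp=\ee-\lambda^\dagger .
\]
Note that $\hg\lambda^\sharp=1-\hg\lambda$ and $a_j(\lambda^\sharp)^\dagger=-a_j(\lambda)-\ee$. The
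operator $G_N$ does not depend on $c_{2N}$, since a change of $c_{2N}$ multiplies both $Q$-operators
on the right by the same unitary.

Let $S(\lambda,\mu|c)=Q_N(\lambda|c)Q_N(\mu|c)^\dagger$. By~\eqref{E1},
\[
S(\lambda,\mu|c)S(\lambda',\mu'|c)=Q_N(\lambda|c)Q_N(\lambda'|\rho c)\,
\big(Q_N(\mu'|c)Q_N(\mu|\rho c)\big)^\dagger .
\]
By~\eqref{E2} this is symmetric in $\lambda,\lambda'$ and in $\mu,\mu'$. As
$S(\lambda,\mu|c)^\dagger=S(\mu,\lambda|c)$, the $G_N(\lambda)$ form a commuting family of normal
operators. The same two relations give
\begin{equation}\label{shift}
G_N(\lambda|c)\,Q_N(\mu|c)=Q_N(\mu|c)\,G_N(\lambda|\rho c).
\end{equation}
The next lemma is the Baxter equation. It says that $G_N(\lambda)$ inverts
$\ii^{-N}A_N(\ii\lambda)$.

\begin{Lemma}\label{baxter}
$G_N(\lambda)K_1(\lambda)\varphi=\varphi$ for all $\varphi\in C_c^\infty(\CC^N)$.
\end{Lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. We have
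$G_N=\RR_1(\lambda)\,G'\,\RR_1(\lambda^\sharp)^\dagger$, where $G'$ is the operator $G_{N-1}$ of the
sites $2,\dots,N$. The operator $X_{j+1}$ acts on functions of $X_j$ as $-\partial/\partial X_j$.
So the Leibniz rule and~\eqref{K} give
\begin{equation}\label{leib}
h_j(-a_j-\ee)\,K_j=K_{j+1}\,h_j(-a_j).
\end{equation}
The index $-a_j$ has height in $(0,1)$. Hence $[z]^{-a_j}$ and its first derivatives are locally
square integrable, and no delta function appears in~\eqref{leib}.

Put $\varphi_1=h_1(-a_1)\varphi$ and $\psi=h_2(-a_2)\varphi_1$. The functions $\varphi_1$ and
$h_1(-a_1-\ee)K_1\varphi$ are smooth, square integrable and compactly supported in $z_2,\dots,z_N$.
Moreover $z_1\varphi_1\in\HH_N$, as one sees in momentum space. Therefore $\psi$ and
$h_2(-a_2-\ee)h_1(-a_1-\ee)K_1\varphi$ belong to $\HH_N$. Lemma~\ref{onesite}(iv)
and~\eqref{leib} with $j=1,2$ yield
\[
\RR_1(\lambda^\sharp)^\dagger K_1\varphi=K_3\psi,\qquad \RR_1(\lambda)\psi=\varphi .
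\]
For fixed $z_1$ the function $\psi$ is a test function times $[z_1-z_2]^{-a_2}$, and $K_3$ has order
at most one in $z_2$. Smoothing the power, we approximate $\psi$ by test functions in the graph norm
of $K_3$. Hence $G'K_3\psi=\psi$ by the induction hypothesis, and the lemma follows.
\end{proof}

\subsection{Spectral measure}

\begin{Lemma}\label{pvm}
There is a projection valued measure on $\DD^N/S_N$, acting in $\HH_N$, whose functional calculus
$f\mapsto f(\yy_N)$ satisfies
\[
G_N(\lambda)=r_\lambda(\yy_N),\qquad r_\lambda(t)=\prod_{k=1}^N(\lambda-t_k)^{-1},\qquad
\lambda\in\CC\setminus\DD .
\]
\end{Lemma}

\begin{proof}
Fix distinct $\lambda_1,\dots,\lambda_N\notin\DD$ and write $G_{(l)}=G_N(\lambda_l)$. These
commuting normal operators have dense range by Lemma~\ref{baxter}, so they are injective. Their joint
spectral measure thus lives on $(\CC\setminus\{0\})^N$. We transfer it to the space of monic
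polynomials $q$ of degree $N$ by the rule $G_{(l)}=1/q(\lambda_l)$. Let $\ell_l$ be the Lagrange
polynomials of the nodes $\lambda_l$. Then
\[
K_1(\lambda)=\prod_l(\lambda-\lambda_l)+\sum_l\ell_l(\lambda)K_1(\lambda_l),
\]
and the same formula holds for $q$. Apply both sides to a test function, act with
$G_N(\lambda)\prod_lG_{(l)}$, and use commutativity and Lemma~\ref{baxter}. We obtain an identity of
bounded operators,
\[
\prod_lG_{(l)}=G_N(\lambda)\Big(\prod_l(\lambda-\lambda_l)G_{(l)}
+\sum_l\ell_l(\lambda)\prod_{m\ne l}G_{(m)}\Big).
\]
The bracket is the function $q(\lambda)/\prod_lq(\lambda_l)$. Hence $G_N(\lambda)q(\lambda)=1$ on
the spectral subspace of any bounded set of polynomials. It follows that
$|q(\lambda)|\ge\|G_N(\lambda)\|^{-1}$ on the support of the measure, and that
$G_N(\lambda)=1/q(\lambda)$. This holds for every $\lambda\notin\DD$, so all roots of a polynomial in
the support lie in $\DD$.
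\end{proof}

For $F\in\HH_N$ let $\sigma_F$ be the symmetric measure on $\DD^N$ such that
$(F,f(\yy_N)F)=\int f\,\dd\sigma_F$ for symmetric $f$. By the Stone--Weierstrass theorem the
functions $r_\lambda$ and $r_\lambda^*$ generate the algebra $C_0(\DD^N/S_N)$ of continuous symmetric
functions vanishing at infinity. In particular, \eqref{shift} shows that a unitary $Q_N(\mu|c)$
intertwines the functional calculi for $c$ and for $\rho c$.

\section{SoV representation}\label{sec:sov}

Sklyanin's measure on $\DD^N$ is
\[
\dd\mu_N(y)=\frac1{(2\pi)^NN!}\prod_{k<l}|y_k-y_l|^2\prod_{k=1}^N\mathcal Dy_k ,
\]
and the Hilbert spaces of the separated variables are
\[
\HH^A_N=L^2_{\rm sym}(\DD^N,\dd\mu_N),\qquad
\HH^B_N=L^2(\CC,\pi^{-1}\dd^2p)\otimes\HH^A_{N-1}.
\]
For smooth compactly supported functions $\chi$ and $\varphi$, symmetric in $y$, the SoV transforms
are
\[
\mathrm T^A_N\chi=\int\chi(y)\,\Phi^{(N)}_y\,\dd\mu_N(y),\qquad
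\mathrm T^B_N\varphi=\frac1\pi\iint\varphi(p,y)\,\Psi^{(N)}_{p,y}\,\dd^2p\,\dd\mu_{N-1}(y).
\]
In the second one the integral over $p$ is done first. By Lemma~\ref{conv} and Fubini's theorem, the
maps $F\mapsto\widehat F$ and $F\mapsto(\Psi^{(N)}_{p,y},F)$ are adjoint to $\mathrm T^A_N$ and
$\mathrm T^B_N$ on Schwartz functions $F$. It is therefore enough to show that these two maps extend
to unitary operators.

\subsection{$A$ system}

The parameter $c_{2N}$ enters neither $\Phi^{(N)}$ nor $G_N$, so we take $c_{2N}=c_{2N-1}$. Fix a
point $y\in\DD$ and consider the unit vectors
\[
\theta_\epsilon(z)=(2\epsilon/\pi)^{1/2}\,[z]^{c_{2N}-y-1/2+\epsilon}\,\mathbf 1_{|z|<1},\qquad
0<\epsilon\le\tfrac14 .
\]
We write $\approx$ between vectors whose difference tends to zero in norm as $\epsilon\to0$. The
following lemma describes the resolvent near the spectrum.

\begin{Lemma}\label{key}
{\rm(i)} For $g\in\HH_{N-1}$ and $f\in C_0(\DD^N/S_N)$,
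\[
f(\yy_N)(g\otimes\theta_\epsilon)\approx\big(f(y,\yy_{N-1})g\big)\otimes\theta_\epsilon .
\]
{\rm(ii)} Let $F\in\EE_N$, let $F_y$ be as in~\eqref{rec}, and let $U$ be the unitary operator
$Q_{N-1}(y+\ee)$. Then, for some constant $\zeta$ of modulus one,
\[
\sqrt{2\epsilon}\;G_N(y+\epsilon)^\dagger F\approx\zeta\,(UF_y)\otimes\theta_\epsilon .
\]
The norm of the left-hand side is bounded uniformly in $\epsilon$ and in $y$ from a compact set.
\end{Lemma}

\begin{proof}
(i) As $\epsilon\to0$, the function $|\theta_\epsilon|^2$ concentrates at $z=0$. The squared modulus
of the Mellin transform of $\theta_\epsilon$ is a Lorentzian of width $\epsilon$, and it concentrates
at $t=c_{2N}-y$. By Lemma~\ref{onesite}(iii), therefore,
\[
\RR_N(\mu)\theta_\epsilon\approx\beta(\mu)\theta_\epsilon,\qquad
\beta(\mu)=\GG[\mu-y]\big/\GG[\tfrac12+c_{2N}-y].
\]
At fixed $z_N$ the product $\RR_1\cdots\RR_{N-1}$ is $Q_{N-1}$ conjugated by the translation of all
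variables by $z_N$. It tends strongly to $Q_{N-1}$ as $z_N\to0$. Hence
\begin{equation}\label{asym}
Q_N(\mu)(g\otimes\theta_\epsilon)\approx\beta(\mu)\,\big(Q_{N-1}(\mu)g\big)\otimes\theta_\epsilon ,
\end{equation}
and the same argument gives the corresponding relation for the adjoints. By Lemma~\ref{onesite}(i)
and~(iii), on the left of~\eqref{asym} we may also replace $\mu$ by any $\mu_\epsilon\to\mu$ with
heights in $(0,1]$. For $v=\lambda-y$ we have
\[
\beta(\lambda)\beta(\lambda^\sharp)^*
=\frac{\Gamma(v)}{\Gamma(1-\bar v)}\,\frac{\Gamma(1-\bar v)}{\Gamma(1+v)}=\frac1{\lambda-y}.
\]
This proves (i) for $f=r_\lambda$ and $f=r_\lambda^*$. The functions for which (i) holds form a
closed algebra, so it holds for all $f$.

(ii) Denote the last argument $w_N$ in~\eqref{Qker} by $b$, and the others by $w$. Then
\[
\big(Q_N(y+\epsilon)^\dagger F\big)(w,b)
=\zeta_\epsilon\,\pi^{-1/2}\,[b]^{c_{2N}-y-1/2+\epsilon}\,F_{\epsilon,b}(w).
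\]
Here $\zeta_\epsilon$ is a constant whose limit $\zeta_0$ has modulus one. The function
$F_{\epsilon,b}$ is defined like $F_y$, with $y$ replaced by $y+\epsilon$ and the factor
$[z_N]^{-1-a_{2N-1}}$ replaced by $[z_N-b]^{-1-a_{2N-1}}$. The modulus of the kernel that defines it
is the one in the proof of Lemma~\ref{conv}, with $\kappa=2\epsilon$ and $w_N=b$, times
$\langle b\rangle^{-1-2\epsilon}$. So~\eqref{est} with some $r>8$ gives
\[
\|F_{\epsilon,b}^\flat\|_{L^4}\le C\langle b\rangle^{-1-2\epsilon+2/r},
\]
where the term $2/r$ is needed only for $N=1$. In particular, the region $|b|>1$ makes a bounded
contribution to the norm of $Q_N(y+\epsilon)^\dagger F$.

Now let $(\epsilon,b)\to0$. For almost every $w$ the kernels converge almost everywhere in $z$ and
stay bounded in $L^{r'}$, with $r'>1$. Hence $F_{\epsilon,b}(w)\to F_y(w)$. By the bound in $L^4$ the
convergence also holds in $\HH_{N-1}$. Since $|\theta_\epsilon|^2$ concentrates at $b=0$, we get
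\[
\sqrt{2\epsilon}\;Q_N(y+\epsilon)^\dagger F\approx\zeta_0\,F_y\otimes\theta_\epsilon ,
\]
with a norm that is bounded locally uniformly in $y$. Finally,
$G_N(y+\epsilon)^\dagger=Q_N(y+\ee-\epsilon)\,Q_N(y+\epsilon)^\dagger$. The first factor is uniformly
bounded, and we apply~\eqref{asym} with $\mu=y+\ee$, for which $|\beta(\mu)|=1$.
\end{proof}

\begin{Theorem}\label{thmA}
The map $\mathrm T^A_N$ extends to a unitary operator from $\HH^A_N$ onto $\HH_N$. Moreover,
\begin{equation}\label{planch}
\dd\sigma_F=|\widehat F|^2\,\dd\mu_N\qquad\text{for all } F\in\EE_N .
\end{equation}
\end{Theorem}

\begin{proof}
We use induction on $N$, for all $c$ at once. The case $N=0$ is trivial.

\emph{Stone's formula.} Let $F\in\EE_N$ and $f\in C_0(\DD^N/S_N)$. We compute the expectation value
of $f(\yy_N)$ in the vector of Lemma~\ref{key}(ii), using Lemma~\ref{pvm} on one side and
Lemma~\ref{key}(i) on the other:
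\[
\lim_{\epsilon\to0}\int\frac{2\epsilon\,f(t)\,\dd\sigma_F(t)}{\prod_k|y+\epsilon-t_k|^2}
=\big(UF_y,f(y,\yy_{N-1})UF_y\big).
\]
By~\eqref{shift}, conjugation by $U$ replaces $c$ by $\rho c$ in the functional calculus. The
induction hypothesis and~\eqref{rec} then give
\begin{equation}\label{stone}
\lim_{\epsilon\to0}\int\frac{2\epsilon\,f(t)\,\dd\sigma_F(t)}{\prod_k|y+\epsilon-t_k|^2}
=\int f(y,t')\,|\widehat F(y,t')|^2\,\dd\mu_{N-1}(t').
\end{equation}
For a finite union $Y$ of segments in $\DD$ put
\[
W_\epsilon(t)=\int_Y\frac{2\epsilon\,\mathcal Dy}{\prod_k|y+\epsilon-t_k|^2}.
\]
By Lemma~\ref{key}(ii), $\int W_\epsilon\,\dd\sigma_F$ is bounded uniformly in $\epsilon$. If two
coordinates of $t$ coincide at an interior point of $Y$, then $W_\epsilon(t)\to\infty$. As $Y$ is
arbitrary, Fatou's lemma shows that the diagonals $t_k=t_l$ have $\sigma_F$-measure zero.

Now let $f$ have compact support away from the diagonals, and let the interior of $Y^N$ contain this
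support. Since $2\epsilon/(\epsilon^2+\nu^2)\to2\pi\delta(\nu)$, we have, uniformly on the support
of $f$,
\[
W_\epsilon(t)\to2\pi W(t),\qquad W(t)=\sum_{k}\prod_{l\ne k}|t_k-t_l|^{-2}.
\]
Integrate~\eqref{stone} over $y\in Y$ by dominated convergence, and symmetrize the right-hand side
with the help of Corollary~\ref{sym}. The result is
\[
2\pi\int fW\,\dd\sigma_F=2\pi\int fW\,|\widehat F|^2\,\dd\mu_N .
\]
As $W$ is positive and continuous away from the diagonals, this proves~\eqref{planch}. In particular,
$F\mapsto\widehat F$ extends to an isometry $J\colon\HH_N\to\HH^A_N$.

\emph{Surjectivity.} Polarization of~\eqref{planch} gives $(JF',fJF)=(F',f(\yy_N)F)$ for all bounded
symmetric Borel functions $f$. It follows that $\|Jf(\yy_N)F-fJF\|^2=0$, so the range of $J$ is
invariant under multiplication by $f$. If $\chi$ is orthogonal to the range, then
$\chi^*\widehat F=0$ almost everywhere for each $F\in\EE_N$.

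Let $\Omega$ be a connected component of $\DD^N$. Take a nonzero $f\in C_0(\DD^N/S_N)$ supported in
the $S_N$-orbit of $\Omega$. For some $y$ the operator $f(y,\yy_{N-1})$ is nonzero by the induction
hypothesis, so $f(\yy_N)\ne0$ by Lemma~\ref{key}(i). By~\eqref{planch} some $\widehat F$ does not
vanish identically on $\Omega$. Being real analytic, it is nonzero almost everywhere on $\Omega$.
Hence $\chi=0$. Thus $J$ is unitary, and so is $\mathrm T^A_N=J^\dagger$.
\end{proof}

\subsection{$B$ system}

Let
$\widetilde F(p_1,\dots,p_n)=\pi^{-n}\int F(z)\,\mathrm e^{-\ii\sum_k(p_kz_k+\bar p_k\bar z_k)}
\prod_k\dd^2z_k$ be the unitary Fourier transform. We regard it as a function of the partial sums
$\ell_k=p_1+\dots+p_k$, $k<n$, and of the total momentum $p=p_1+\dots+p_n$. For $p\ne0$ define a
unitary operator on $L^2(\CC^{n-1})$ by
\[
(V^c_pg)(\ell)=|p|^{n-1}\prod_{k=1}^{n-1}[\ell_k]^{-1+c_{2k}-c_{2k-1}}\cdot
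g\Big(\frac p{\ell_1}-1,\dots,\frac p{\ell_{n-1}}-1\Big).
\]

\begin{Lemma}\label{BtoA}
There is a measurable function $\zeta(p,y)$ of modulus one such that, for every Schwartz function
$F$, every $y\in\DD^{N-1}$ and almost every $p$,
\begin{equation}\label{BA}
\big(\Psi^{(N)}_{p,y},F\big)=\pi^{1/2}\zeta(p,y)\,
\Big(\Phi^{(N-1)}_y(\,\cdot\,|\rho c),\ (V^c_p)^{-1}\widetilde F(\,\cdot\,,p)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
We write $\simeq$ for equality up to a factor of modulus one which depends only on $p$, $y$ and $c$.
For $\lambda\in\DD$ the operator $\Lambda_n(\lambda|c)$ preserves the total momentum.
By~\eqref{fourier} its kernel in momentum space is
\begin{equation}\label{mom}
\widetilde\Lambda_n(\ell|m)\simeq\pi\prod_{k=1}^{n-1}[\ell_k-m_{k-1}]^{a_{2k-1}}
[\ell_k-m_k]^{-1-a_{2k}},\qquad m_0=0,\quad m_{n-1}=p,
\end{equation}
where $m_1,\dots,m_{n-2}$ are the partial sums of the incoming momenta. Appendix~\ref{app:mom}
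derives this formula and shows that it may be used layer by layer. Substitute $\ell_k=p/(1+z_k)$ and
$m_k=p/(1+w_k)$, so that $w_{n-1}=0$ and
\[
\ell_k-m_j=-\ell_k\,\frac{m_j}p\,(z_k-w_j)\quad(j\ge1),\qquad
\dd^2m_k=\frac{|m_k|^4}{|p|^2}\,\dd^2w_k .
\]
The differences $z_k-w_j$ assemble into $\Lambda'_{n-1}(\lambda|\rho c)$. The remaining factors are
$[\ell_k]^{-1+c_{2k}-c_{2k-1}}$ and $[m_k/p]^{-1+c_{2k}-c_{2k+1}}$. The former are those of $V^c_p$.
The latter cancel, up to a phase, against the powers of $m_k$ in $V_p^{\rho c}$ and the Jacobian.
Thus
\[
\widetilde\Lambda_n(\lambda|c)\,V^{\rho c}_p\simeq\pi|p|^{-1}\,V^c_p\,\Lambda'_{n-1}(\lambda|\rho c).
\]
We apply this to the $N-1$ layers of~\eqref{Psi}. The Fourier transform of the plane wave is $\pi$
times a delta function, and $\pi^{-N^2/2}\pi^{N}=\pi^{1/2}\pi^{-(N-1)^2/2}$. This gives~\eqref{BA}.
\end{proof}

\begin{Theorem}\label{thmB}
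The map $\mathrm T^B_N$ extends to a unitary operator from $\HH^B_N$ onto $\HH_N$.
\end{Theorem}

\begin{proof}
Without the factor $\zeta$, the right-hand side of~\eqref{BA} is the composition of the Fourier
transform, the operators $(V^c_p)^{-1}$, and $\pi^{1/2}$ times the unitary operator $J$ of
Theorem~\ref{thmA} for $N-1$ sites. It therefore extends to a unitary map from $\HH_N$ onto
$\HH^B_N$. The left-hand side is symmetric in $y$ by Corollary~\ref{sym}, for all $F$, so $\zeta$ is
symmetric almost everywhere. Multiplication by $\zeta$ is then unitary on $\HH^B_N$. Hence
$F\mapsto(\Psi^{(N)}_{p,y},F)$ extends to a unitary operator, and so does its adjoint
$\mathrm T^B_N$.
\end{proof}

\section{Summary}\label{sec:sum}

We have shown that the SoV transforms attached to the entries $A_N$ and $B_N$ are unitary for every
inhomogeneous $\mathrm{SL}(2,\CC)$ spin chain with impurities. In the language of distributions, both
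systems of eigenfunctions are orthogonal with respect to Sklyanin's measure, and
\[
\int\Phi^{(N)}_y(z)\,\Phi^{(N)}_y(z')^*\,\dd\mu_N(y)
=\frac1\pi\iint\Psi^{(N)}_{p,y}(z)\,\Psi^{(N)}_{p,y}(z')^*\,\dd^2p\,\dd\mu_{N-1}(y)
=\prod_{k=1}^N\delta^2(z_k-z'_k).
\]
In this approach completeness comes from the spectral theorem, and the Vandermonde factor in the
measure comes from the poles of $\prod_k(\lambda-y_k)^{-1}$. The proof also provides the explicit
bounded inverse $Q_N(\lambda)Q_N(\lambda^\sharp)^\dagger$ of $\ii^{-N}A_N(\ii\lambda)$. It would be
interesting to see whether the same argument works for the open chain of type $BC$~\cite{ADV2}.

\appendix

\section{Two integrals}\label{app:int}

We use the Fourier transform of a power and the complex beta integral, or chain rule,
see~\cite{GGV} and~\cite[Appendix~A]{DKM}. For $0<\hg\alpha<2$, in the sense of tempered
distributions,
\begin{equation}\label{fourier}
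\frac{\GG[\alpha]}\pi\int[z]^{-\alpha}\,\mathrm e^{\ii(pz+\bar p\bar z)}\,\dd^2z=[\ii p]^{\alpha-1}.
\end{equation}
For $-1<\hg a<0$ and $t\in\DD$, as an absolutely convergent integral,
\begin{equation}\label{beta}
\frac{\GG[1+a]}\pi\int[w-z]^{-1-a}[w]^{a+t-1/2}\,\dd^2w
=\frac{\GG[\frac12+t+a]}{\GG[\frac12+t]}\,[z]^{t-1/2}.
\end{equation}

\section{Passing to momentum space}\label{app:mom}

Suppose first that the $2n-2$ powers in $\Lambda_n$ are replaced by Schwartz functions
$D_1,\dots,D_{2n-2}$. Fourier inversion shows that the kernel in momentum space is
\[
\pi\prod_{k=1}^{n-1}\widetilde D_{2k-1}(\ell_k-m_{k-1})\,\widetilde D_{2k}(m_k-\ell_k).
\]
For the actual powers $D=[z]^{-\alpha}$, $\hg\alpha=1$, formula~\eqref{fourier} gives
$\widetilde D\simeq[p]^{\alpha-1}$, which leads to~\eqref{mom}.

To justify this, note that such a power is $z^j|z|^{-1-j+\ii s}$ with $j\ge0$ and $s\in\mathbb R$,
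or the complex conjugate of this function. Up to a constant, the former equals
\[
\int_0^\infty\tau^{(1+j-\ii s)/2}\,z^j\,\mathrm e^{-\tau|z|^2}\,\frac{\dd\tau}\tau .
\]
Restricting $\tau$ to $[1/L,L]$ gives a Schwartz function $D^L$. The Fourier transform of
$z^j\mathrm e^{-\tau|z|^2}$ is a constant times $\tau^{-1-j}\bar p^j\mathrm e^{-|p|^2/\tau}$. Hence
$|D^L(z)|\le C/|z|$ and $|\widetilde D^L(p)|\le C/|p|$ uniformly in $L$, and both functions converge
pointwise, to $D$ and $\widetilde D$, as $L\to\infty$.

Consider $(\Lambda_N\cdots\Lambda_2\phi,F)$, where $F$ is a Schwartz function and
$\widetilde\phi\in C_c^\infty(\CC\setminus\{0\})$. With all powers cut off, its coordinate and
momentum space expressions agree. In coordinate space we may let $L\to\infty$ by Lemma~\ref{conv}
and dominated convergence. In momentum space, the substitution in the proof of Lemma~\ref{BtoA}
turns the majorant into that of the scalar product in~\eqref{BA}. The function
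$((V^c_p)^{-1}\widetilde F(\cdot,p))^\flat$ is bounded uniformly for $p$ in the support of
$\widetilde\phi$, because $\langle z_k\rangle^2|\ell_k|^2=|\ell_k|^2+|p-\ell_k|^2$. So
Lemma~\ref{conv} and dominated convergence apply on this side too, and the two expressions agree in
the limit.

\end{document}
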